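\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\ddim}{\mathrm{ddim}}

\title{Online Embedding into Euclidean Space\\ without Padded Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online embedding has to fix the image of each point of a metric space before it sees the next point. Bhore, Filtser, and T\'oth proved that $n$ points with doubling dimension $\ddim$ and aspect ratio $\Phi$ can be embedded online into $\ell_2$, deterministically and with no parameter known in advance, with distortion $O(\ddim)\cdot\min\{\sqrt{\log\Phi},\sqrt n\}$. Their proof develops online padded decompositions, turns them into a random embedding, and then removes the randomness. We give a short, self-contained proof in which each coordinate is an explicit formula. It uses only greedy nets, the triangle inequality, and the mean value theorem. It also yields the stronger bound $O(\min\{\ddim\cdot\sqrt{\log\Phi},\sqrt n\})$. For general metrics this improves $O(\sqrt n\log n)$ to $O(\sqrt n)$, matching a lower bound of Newman and Rabinovich.
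\end{abstract}

\section{Introduction}\label{sec:intro}

By Bourgain's theorem~\cite{Bou85}, an $n$-point metric space that is known in its entirety can be embedded into $\ell_2$ with distortion $O(\log n)$. This paper concerns the case where the space is revealed one point at a time.

\smallskip\noindent\textbf{Online Metric Embeddings.}
We work in the following model.

\begin{definition}[Online Embedding]
The points $x_1,\dots,x_n$ of a metric space $(X,d)$ arrive in this order, each with its distances to the earlier points. When $x_j$ arrives, an \emph{online embedding} into $\ell_2$ outputs a vector $f(x_j)$, which is never changed. The \emph{expansion} of $f$ is the maximum of $\|f(x)-f(y)\|_2/d(x,y)$ over $x\ne y$, the \emph{contraction} is the maximum of the reciprocal ratio, and the \emph{distortion} is their product.
\end{definition}

Indyk, Magen, Sidiropoulos, and Zouzias~\cite{IMSZ10} introduced this model and gave randomized embeddings for an input that is fixed in advance. A deterministic embedding also works against an adaptive adversary, who chooses each point after seeing the earlier images. Newman and Rabinovich~\cite[Theorem~2.1]{NR20} showed that every deterministic non-contracting online embedding into $\ell_2$ has expansion at least $\sqrt n$ on some $2n$-point input, and they conjectured that polynomial distortion is attainable. Bhore, Filtser, and T\'oth~\cite[Theorem~1]{BFT24} settled the conjecture with a deterministic embedding that needs no prior knowledge and has distortion
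\begin{equation}\label{eq:BFT}
O(\ddim)\cdot\min\{\sqrt{\log\Phi},\sqrt n\}~.
\end{equation}
We are not aware of any other proof of~\eqref{eq:BFT}.

\subsection{Our Results}

We prove their theorem directly, in a stronger form; see Table~\ref{tab:results}.

\begin{theorem}\label{thm:main}
There is a deterministic online embedding into $\ell_2$ whose distortion, on every sequence of $n$ points with doubling dimension $\ddim$ and aspect ratio $\Phi$, is
\[
O\Bigl(\min\bigl\{\ddim\cdot\sqrt{\log\Phi},\ \sqrt n\bigr\}\Bigr)~.
\]
The algorithm is given none of $n$, $\ddim$, and $\Phi$.
\end{theorem}

A finite space with at least two points has $\ddim\ge1$, so Theorem~\ref{thm:main} implies~\eqref{eq:BFT}. Our embedding is non-contracting, so by~\cite{NR20} the bound $O(\sqrt n)$ is the best possible function of $n$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Input space & Distortion & Reference\\ \hline
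Doubling & $O(\ddim)\cdot\min\{\sqrt{\log\Phi},\sqrt n\}$ & \cite{BFT24}\\
Doubling & $O(\min\{\ddim\cdot\sqrt{\log\Phi},\sqrt n\})$ & Theorem~\ref{thm:main}\\ \hline
General & $O(\sqrt n\log n)$ & \cite{BFT24}\\
General & $O(\sqrt n)$ & Theorem~\ref{thm:main}\\
General & $\Omega(\sqrt n)$ & \cite{NR20}\\ \hline
\end{tabular}
\caption{Deterministic online embeddings into $\ell_2$.}\label{tab:results}
\end{table}

\subsection{Technical Ideas}\label{sec:ideas}

\noindent\textbf{The Earlier Proof.}
The algorithm of~\cite{BFT24} maintains nested nets, and estimates the doubling dimension of each prefix using~\cite{HM06}. It grows balls with truncated exponential radii, which are shown to form a padded decomposition. The distances to the cluster boundaries, multiplied by random bits, form a random embedding. Finally, the algorithm computes all expected squared distances and recovers vectors from them by orthogonalization. Of these steps we keep only the nets, and they need not be nested.

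\smallskip\noindent\textbf{Exponential Bumps.}
At every scale we place a bump function around each net point $p$, as in Assouad's embedding~\cite{Ass83}. We cap the bump by the distance to the points that arrived before $p$. It then vanishes on those points, so their images never have to change. If $K$ bumps overlap, the vector of bumps may lose a factor $\sqrt K$ in its Lipschitz constant, and this can be exponential in $\ddim$. We therefore apply to each bump the function $h(t)=(k^t-1)/k$, which satisfies
\begin{equation}\label{eq:ode}
h(0)=0\qquad\text{and}\qquad h'(t)=\ln k\cdot\bigl(h(t)+1/k\bigr)~.
\end{equation}
Normalizing the vector absorbs the term $h(t)$. For $k$ we take the number of net points near $p$ at the time $p$ arrives. Then the $j$th of any overlapping bumps has $k\ge j$, so the terms $1/k$ form a vector of bounded norm. Only the factor $\ln k=O(\ddim)$ remains, and the algorithm never has to estimate $\ddim$.

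\smallskip\noindent\textbf{Summing over Scales.}
At all but $O(\log\Phi)$ scales, every net point has $k=1$, and hence $h\equiv0$. Moreover, $k$ nearby net points force the net to shrink by $k-1$ points six scales higher. The bound in terms of $n$ thus comes from a telescoping sum.

\subsection{Related Work}

\noindent\textbf{Online Embeddings.}
Giving priority to earlier centers is the basis of the online ball growing in~\cite{IMSZ10,BFU20,BFT24}, which adapts the decomposition of Bartal~\cite{Bar96}. Our exponential bumps are a deterministic counterpart of its exponential radii. The rate $\ln k$ is a local version of the rate $\Theta(\log j)$ that Bartal, Fandina, and Umboh~\cite{BFU20} give to the $j$th point. Rates that depend on local growth appear offline in~\cite{ABN11}. The idea of switching off a center at most scales, so as to obtain a bound independent of $\Phi$, is from~\cite{BFT24}. Recent work considers hosts of constant dimension~\cite{LNR26}, and embeddings in which distances may decrease over time~\cite{CH26}.

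\smallskip\noindent\textbf{Partitions of Unity.}
Raising bump functions to a power logarithmic in their overlap, and then normalizing, is a technique of Johnson, Lindenstrauss, and Schechtman~\cite{JLS86}. Bru\`e, Di Marino, and Stra~\cite{BDS18} and Basso~\cite{Bas23} use it in place of random partitions to extend Lipschitz maps from doubling spaces. Claim~\ref{clm:expansion} is a variant of this technique in which each bump has its own rate, fixed when its center arrives.

\section{Preliminaries}

Let $X=\{x_1,\dots,x_n\}$ consist of $n\ge2$ distinct points. We write $q\prec p$ if $q$ arrives before $p$, and $q\preceq p$ if equality is allowed. Let $X_{\prec p}=\{q\in X:q\prec p\}$ and $d(x,A)=\min_{a\in A}d(x,a)$, with $d(x,\emptyset)=\infty$. Balls $B(x,r)\subseteq X$ are closed, $\|\cdot\|$ is the Euclidean norm, and $t_+=\max\{t,0\}$.

\paragraph{Doubling Dimension and Aspect Ratio.}
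The \emph{doubling dimension} $\ddim$ is the least number such that $2^{\ddim}$ balls of half the radius suffice to cover any ball of $X$. The \emph{aspect ratio} is $\Phi=d_{\max}/d_{\min}$, the ratio of the largest to the smallest nonzero distance. In asymptotic bounds, $\log\Phi$ stands for $\max\{1,\log_2\Phi\}$.

\paragraph{Greedy Nets.}
A \emph{scale} is a number $r=2^i$ with $i\in\mathbb Z$. The net $N_r$ is initially empty, and an arriving point joins it if no current member is within distance $r$. Thus:
\begin{itemize}\itemsep0pt
\item[(N1)] Distinct points of $N_r$ are at distance greater than $r$.
\item[(N2)] For every $x\in X$ there is $p\in N_r$ with $p\preceq x$ and $d(x,p)\le r$.
\end{itemize}

\section{An Explicit Online Embedding: Proof of Theorem~\ref{thm:main}}

Fix a scale $r$. For $p\in N_r$, define its \emph{rank} $k_p\ge1$, its \emph{bump} $u_p\ge0$, and its \emph{weight} $w_p\ge0$ by
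\begin{align*}
k_p&=\bigl|\{q\in N_r: q\preceq p\text{ and }d(p,q)\le16r\}\bigr|~,\\
u_p(x)&=\tfrac1r\cdot\min\bigl\{(3r-d(x,p))_+\,,\ d(x,X_{\prec p})\bigr\}~,\\
w_p(x)&=\bigl(k_p^{\,u_p(x)}-1\bigr)/k_p~.
\end{align*}
(The dependence on $r$ is suppressed in this notation.) With $w(x)=(w_p(x))_{p\in N_r}$, set
\[
f_r(x)=r\cdot\frac{w(x)}{1+\|w(x)\|}\qquad\text{and}\qquad f(x)=\bigoplus_r f_r(x)~.
\]
So $f$ has one coordinate for each pair $(r,p)$ with $p\in N_r$. Both $w(x)$ and $f_r(x)$ vanish outside the set $S_x=\{p\in N_r:d(x,p)<3r\}$. For the analysis only, let $K_r=\max_{p\in N_r}k_p$.

\begin{claim}\label{clm:online}
The map $f$ can be computed online, with no prior knowledge.
\end{claim}
\begin{proof}
Membership of $p$ in $N_r$ and the rank $k_p$ are determined when $p$ arrives. If $k_p=1$, the coordinate $(r,p)$ is identically zero, and we discard it. If $k_p\ge2$, then by (N1),
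\begin{equation}\label{eq:active}
r<d(p,q)\le16r\qquad\text{for some }q\prec p~.
\end{equation}
Hence each arrival creates finitely many coordinates, which we assign to unused coordinates of $\ell_2$. The nets at these scales can be computed from the current prefix. If $x\prec p$, then $u_p(x)=0$ and so $w_p(x)=0$. If $p\preceq x$, then $w_p(x)$ depends only on the points up to $x$. Therefore $w(x)$ is known at every scale when $x$ arrives, and so is $f(x)$.
\end{proof}

Next we show that every pair is separated at a scale comparable to its distance.

\begin{claim}\label{clm:contraction}
For all distinct $x,y\in X$, we have $\|f(x)-f(y)\|\ge d(x,y)/36$.
\end{claim}
\begin{proof}
Take the scale $r$ with $6r\le d(x,y)<12r$. Let $p$ and $q$ be the earliest points of $N_r$ in $B(x,2r)$ and in $B(y,2r)$, respectively; they exist by (N2). Then $p\ne q$ and $d(p,q)\le16r$. By symmetry assume $q\prec p$, so that $k_p\ge2$.

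No point $z\prec p$ is within distance $r$ of $x$, since (N2) applied to $z$ would then give a net point in $B(x,2r)$ earlier than $p$. Together with $d(x,p)\le2r$, this gives $u_p(x)\ge1$. Hence $\|w(x)\|\ge w_p(x)\ge1-1/k_p\ge\frac12$, and so $\|f_r(x)\|\ge r/3$. As $d(x,y)\ge6r$, the sets $S_x$ and $S_y$ are disjoint. Therefore
\[
\|f(x)-f(y)\|\ge\|f_r(x)-f_r(y)\|\ge\|f_r(x)\|\ge r/3\ge d(x,y)/36~.\qedhere
\]
\end{proof}

The expansion at a single scale is logarithmic in the largest rank.

\begin{claim}\label{clm:expansion}
For every scale $r$ and all $x,y\in X$, we have $\|f_r(x)-f_r(y)\|\le4\ln K_r\cdot d(x,y)$.
\end{claim}
\begin{proof}
Let $a=w(x)$ and $b=w(y)$, assume by symmetry that $\|a\|\ge\|b\|$, and put $\delta=\ln K_r\cdot d(x,y)/r$. A minimum of $1$-Lipschitz functions is $1$-Lipschitz, so $|u_p(x)-u_p(y)|\le d(x,y)/r$. The function $h(t)=(k_p^t-1)/k_p$ is nondecreasing and satisfies $h'=\ln k_p\cdot(h+1/k_p)$. By the mean value theorem,
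\begin{equation}\label{eq:mvt}
|a_p-b_p|\le\delta\cdot(a_p+b_p+1/k_p)~.
\end{equation}
Any two points of $S_x$ are within distance $6r$, so the $j$th point of $S_x$ to arrive has rank at least $j$. The same holds for $S_y$, and thus $\sum_{p\in S_x\cup S_y}k_p^{-2}\le2\sum_{j\ge1}j^{-2}<4$. Both $a$ and $b$ vanish outside $S_x\cup S_y$. Taking norms in~\eqref{eq:mvt} over this set gives
\[
\|a-b\|\le\delta\cdot(\|a\|+\|b\|+2)\le2\delta\cdot(1+\|a\|)~.
\]
Finally, since $0\le\|a\|-\|b\|\le\|a-b\|$,
\[
\frac{\|f_r(x)-f_r(y)\|}{r}
=\left\|\frac{a-b}{1+\|a\|}-\frac{\|a\|-\|b\|}{1+\|a\|}\cdot\frac{b}{1+\|b\|}\right\|
\le\frac{2\|a-b\|}{1+\|a\|}\le4\delta~.\qedhere
\]
\end{proof}

It remains to add up the scales.

\begin{lemma}\label{lem:sum}
$\sum_r\ln^2K_r\le\min\bigl\{25\,\ddim^2\cdot(\log_2\Phi+5),\ 12n\bigr\}$.
\end{lemma}
\begin{proof}
For each scale $r$, some ball $B(p,16r)$ contains a set $A$ of $K_r$ points of $N_r$.

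This ball is covered by at most $2^{5\,\ddim}$ balls of radius $r/2$, and by (N1) each of them contains at most one point of $A$. Hence $\ln K_r\le5\,\ddim$. By~\eqref{eq:active}, we have $\ln K_r=0$ unless $d_{\min}/16\le r<d_{\max}$, and at most $\log_2\Phi+5$ scales lie in this range. This proves the first bound.

By (N2), the space $X$ is covered by $B(p,17r)$ together with the balls $B(q,r)$ for $q\in N_r\setminus A$. Each of these $|N_r|-K_r+1$ balls has diameter at most $34r$, so by (N1) it contains at most one point of $N_{64r}$. Hence
\[
K_r-1\le|N_r|-|N_{64r}|~.
\]
Summed over any finite range of consecutive scales, the right-hand side telescopes, leaving at most six positive terms, each at most $n$. Thus $\sum_r(K_r-1)\le6n$. The second bound follows because $K_r=e^{\ln K_r}\ge1+\frac12\ln^2K_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm outputs $36f$, which is a deterministic online embedding by Claim~\ref{clm:online}. Different scales use different coordinates, so Claims~\ref{clm:contraction} and~\ref{clm:expansion} give
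\[
d(x,y)\le\|36f(x)-36f(y)\|\le144\Bigl(\sum_r\ln^2K_r\Bigr)^{1/2}\cdot d(x,y)
\]
for all $x,y\in X$. By Lemma~\ref{lem:sum}, the distortion is $O(\min\{\ddim\cdot\sqrt{\log\Phi},\sqrt n\})$.
\end{proof}

\section{Conclusions}

The Euclidean embedding theorem of~\cite{BFT24} can be proved without random partitions and without estimating the doubling dimension. The direct proof also determines the optimal distortion for general $n$-point metrics, namely $\Theta(\sqrt n)$. We have not addressed the other results of~\cite{BFT24}, such as those on ultrametrics and matchings. The dimension of our embedding grows with $n$; whether polynomial distortion is attainable in a constant dimension greater than one is left open in~\cite{LNR26}.

\end{document}
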